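\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\rr{\mathbb{R}}
\def\hh{\mathbb{H}}
\def\p{\partial}
\def\ep{\varepsilon}
\def\vp{\varphi}

\begin{document}

\title[Immersed $(r+1)$-th capillary hypersurfaces]{Immersed $(r+1)$-th capillary hypersurfaces: rigidity without stability and Wente-type examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\le r\le n-1$. We prove that every compact immersed $(r+1)$-th capillary hypersurface in a Euclidean half-space is a spherical cap, with no assumption of stability or embeddedness. Analogous results hold for all noncompact umbilical supports in hyperbolic space, under an angle condition on the convex side. In a slab, admissible $(r+1)$-th capillary hypersurfaces are rotational if $r\ge2$ or if the contact angles are at most $\pi/2$. These restrictions are needed: for every obtuse angle and every even $n\ge4$, we construct non-rotational immersed capillary hypersurfaces of constant positive scalar curvature in a slab.
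\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed hypersurface of constant mean curvature (CMC) in $\rr^{n+1}$ is a round sphere if it is embedded \cite{Al} or stable \cite{BdC}. The examples of Wente \cite{We2} and Hsiang-Teng-Yu \cite{HTY} show that some such hypothesis is necessary. Both uniqueness theorems extend to the higher-order mean curvatures $H_{r+1}$, see Ros \cite{Ros}, Korevaar \cite{Ko} and Barbosa-Colares \cite{BC}.

Capillary theory has followed the same two lines. A hypersurface in a domain $B$ is called \emph{$(r+1)$-th capillary} if $H_{r+1}$ is constant and the hypersurface meets $\p B$ at a constant angle $\theta\in(0,\pi)$. Embedded ones were studied by Wente \cite{We1} for $r=0$, and for general $r$ by Jia-Wang-Xia-Zhang \cite{JWXZ} in a half-space and by Chen-Pyo \cite{CP} in hyperbolic space. For $r=0$, the stable immersed ones were classified by Wang-Xia \cite{WX} in a ball, by Souam \cite{So} in a half-space and by Guo-Wang-Xia \cite{GWX} in a horoball. For a slab see Ainouz-Souam \cite{AS}. Guo-Li-Xia introduced a variational notion of stability for $r\ge1$ and obtained the following.

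\begin{theorem}[\cite{GLX}]\label{GLX}
Let $1\le r\le n-1$. The stable compact immersed $(r+1)$-th capillary hypersurfaces in $\overline{\rr^{n+1}_+}$ are the spherical caps. Those supported on a horosphere in $\hh^{n+1}$ and having an elliptic point are totally umbilical.
\end{theorem}

This leaves open whether unstable examples exist, that is, whether Wente's phenomenon occurs in higher-order capillary theory. We show that the answer depends on the container and on the angle. Throughout, hypersurfaces are connected, have nonempty boundary, lie in $B$, and meet $\p B$ only along their boundary.

Our first result removes stability in the half-space.

\begin{theorem}\label{thm-half}
Let $1\le r\le n-1$. Every compact immersed $(r+1)$-th capillary hypersurface in $\overline{\rr^{n+1}_+}$ is a spherical cap.
\end{theorem}

This is false for $r=0$, see Remark \ref{r0}. Next we treat curved supports. An \emph{elliptic point} is a point where all principal curvatures are positive.

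\begin{theorem}\label{thm-umb}
Let $1\le r\le n-1$ and let $B$ be either side of a horosphere, an equidistant hypersurface or a hyperplane in $\hh^{n+1}$. A compact immersed $(r+1)$-th capillary hypersurface $M$ in $B$ is an embedded totally umbilical cap in each of the following cases:
\begin{itemize}
\item[(i)] the complement of $B$ is convex;
\item[(ii)] $\theta\le\pi/2$ and $M$ has an elliptic point.
\end{itemize}
Under {\rm(ii)} the conclusion also holds if $B$ is a geodesic ball in a space form and $M$ lies in an open half-ball.
\end{theorem}

Case (i) contains the hyperbolic half-space, with every contact angle.

\begin{corollary}\label{cor}
Let $1\le r\le n-1$. Every compact immersed free boundary hypersurface with constant $H_{r+1}$ in a horoball is a totally umbilical cap.
\end{corollary}

In a slab the model solutions are pieces of Delaunay-type hypersurfaces, which need not have elliptic points. We therefore assume that $M$ is \emph{admissible}, meaning that its principal curvatures lie in the G{\aa}rding cone $\Gamma_{r+1}^+$.

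\begin{theorem}\label{thm-slab}
Let $1\le r\le n-1$. Let $M$ be a compact immersed admissible $(r+1)$-th capillary hypersurface in a slab of $\rr^{n+1}$, meeting the two walls at angles $\theta_0,\theta_1$. If $r\ge2$, or if $\theta_0,\theta_1\le\pi/2$, then $M$ is embedded and rotational about an axis orthogonal to the walls.
\end{theorem}

In the remaining case, constant scalar curvature with an obtuse angle, rigidity can fail.

\begin{theorem}\label{thm-ex}
Let $n\ge4$ be even and let $\theta_0,\theta_1\in(0,\pi)$ satisfy $\theta_0+\theta_1>\pi$. In every slab of $\rr^{n+1}$ there are smooth admissible immersions of $\mathbb S^{n-1}\times[-1,1]$ with constant positive scalar curvature which meet the walls at the angles $\theta_0,\theta_1$, and whose sections parallel to the walls are not round spheres.
\end{theorem}

Thus, for equal angles $\theta$ and even $n\ge4$, non-rotational admissible examples exist in a slab \emph{if and only if} $r=1$ and $\theta>\pi/2$. We do not decide whether stability can be removed from the horoball part of Theorem \ref{GLX} when $\theta>\pi/2$.

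The rigidity theorems are proved by showing that $M$, together with a part of $\p B$, bounds an immersed manifold, in which Alexandrov reflection can be performed. The idea of building such a filling by sweeping with hyperplanes is due to Gromov \cite[\S$\frac12$]{Gr}, who considered closed hypersurfaces with a majority of positive principal curvatures. For closed two-convex hypersurfaces a filling was obtained by Huisken-Sinestrari \cite{HS}. The closed counterpart of our question is Yau's problem on constant scalar curvature \cite[Problem 31]{Yau}. It is studied in recent preprints of F. Li \cite{Li}, who uses \cite{HS}, and of You-Zhang \cite{YZ}, who consider hypersurfaces with nonnegative first Newton tensor $P_1$. We claim nothing new about closed hypersurfaces, nor the idea of using $P_1$ in this context.

The issue here is the boundary, since two sheets of $M$ can collide on a wall even when $P_1>0$. We give conditions that exclude such collisions, and Theorem \ref{thm-ex} shows that some condition is needed. Its proof rests on the observation that in a thin slab the constant scalar curvature equation reduces to the CMC equation for the sections. A similar limit appears for Serrin's problem in the work of del Pino-Pacard-Wei \cite{dPW}.

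\medskip

Section \ref{sec2} fixes the notation. In Section \ref{sec3} we construct the filling. In Section \ref{sec4} we prove Theorems \ref{thm-half}--\ref{thm-slab} and Corollary \ref{cor}. Theorem \ref{thm-ex} is proved in Section \ref{sec5}, using a family of immersed spheres constructed in Appendix \ref{app}.

\section{Preliminaries}\label{sec2}

Let $x:M^n\to B$ be a smooth immersion of a compact connected manifold, with $x^{-1}(\p B)=\p M\ne\emptyset$. We write $\nu$ for its unit normal and $h(v,w)=\bar g(\bar\nabla_v\nu,w)$ for its second fundamental form. The components of $\p B$ are called \emph{walls}. If $\bar N$ is the outward unit normal of $B$, the contact angle is defined by
\begin{equation}\label{angle}
\nu=-\cos\theta\,\bar N+\sin\theta\,\bar\nu ,
\end{equation}
where $\bar\nu$ is a unit normal of $\p M$ in $\p B$. We assume that $\theta\in(0,\pi)$ is constant on each wall.

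Let $\sigma_k=\binom nkH_k$ be the elementary symmetric functions of $h$, and let $P_k=\p\sigma_{k+1}/\p h$ be the Newton tensors. The cone $\Gamma_k^+=\{\sigma_1,\dots,\sigma_k>0\}$ is a convex component of $\{\sigma_k>0\}$, and $P_0,\dots,P_{k-1}$ are positive definite on it, see \cite{CNS}. In particular, a hypersurface with constant $H_{r+1}$ and an elliptic point is admissible. For a unit vector $e$ we have $P_k(e,e)=\sigma_k(h|_{e^\perp})$. Hence $P_1>0$ means that
\begin{equation}\label{P}
\operatorname{tr}_E h>0\quad\text{for every hyperplane }E\subset T_pM .
\end{equation}

\begin{lemma}\label{lem-P}
If $r\ge1$ and $M$ is admissible, then \eqref{P} holds. If $r\ge2$ and the walls are Euclidean hyperplanes, then $\p M$ also satisfies \eqref{P}, as a hypersurface of $\p B$ with normal $\bar\nu$.
\end{lemma}

\begin{proof}
The first statement is the inequality $P_1>0$. If $r\ge2$, then also $P_2>0$, so $h|_{T\p M}\in\Gamma_2^+$. By \eqref{angle}, the second fundamental form of $\p M$ in a flat wall is $h|_{T\p M}/\sin\theta$.
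\end{proof}

All our containers are warped products $I\times\Sigma$ with metric $\bar g=dz^2+\lambda(z)^2g_\Sigma$ and a wall at $z=0$:
\begin{center}
\begin{tabular}{lll}
container & $\Sigma$ & $\lambda$\\ \hline
Euclidean half-space or slab & $\rr^n$ & $1$\\
horoball, or its complement & $\rr^n$ & $e^{-z}$, or $e^{z}$\\
side of an equidistant hypersurface or hyperplane & $\hh^n$ & $\cosh(z+d)$, $d\in\rr$\\
open half-ball of radius $R$ & open hemisphere & $\operatorname{sn}(R-z)$
\end{tabular}
\end{center}
Here $\operatorname{sn}t$ is $t$, $\sinh t$ or $\sin t$, according to the ambient curvature. The slab has a second wall $z=z_1$. For the noncompact containers with one wall, the complement is convex exactly when $\lambda'\ge0$.

Let $o$ be the center of the smallest closed geodesic ball containing the projection of $x(M)$ to $\Sigma$. It is unique. In the last case this ball has radius less than $\pi/2$, and we may take $\Sigma$ to be the hemisphere centered at $o$. We use linear, Klein or gnomonic coordinates $y=(y_1,\dots,y_n)$ on $\Sigma$ centered at $o$. The hypersurfaces $\{y_1=\text{const}\}$ of $I\times\Sigma$ are then totally geodesic and orthogonal to the walls. Fix a cylinder
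\[
D=\{0\le z\le z_1,\ |y|\le R_0\}
\]
containing $x(M)$, such that the faces of $D$ which are not walls are disjoint from $x(M)$. Words such as convex, linear and segment refer to the coordinates $(z,y)$ when they are used in $D$.

\begin{lemma}\label{lem-ell}
For a suitable choice of $\nu$, the hypersurface $M$ has an elliptic point in each of the following cases: $B$ is a Euclidean half-space; $B$ is as in Theorem \ref{thm-umb}{\rm(i)}; $B$ is a horoball and $\theta=\pi/2$.
\end{lemma}

\begin{proof}
In the first case, $z+\delta|y|^2$ has an interior maximum on $M$ for small $\delta>0$. There $M$ touches a paraboloid from inside. In the second case, at a maximum point of $z$ we have $h\ge(\lambda'/\lambda)\bar g>0$ for $\nu=\p_z$.

In the third case write $B=\{x_{n+1}\ge1\}$ in the upper half-space model. Maximize on $M$ the Euclidean distance to a point of $\p B$, and call the maximum $\rho$. Since $\theta=\pi/2$, the maximum point is critical even if it lies on $\p M$, and the Hessian there is nonpositive. So $M$ touches from inside a Euclidean sphere whose hyperbolic principal curvatures are $1/\rho$.
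\end{proof}

We also need Serrin's corner lemma.

\begin{lemma}[{\cite[Lemma 2]{Se}, \cite[Lemma S]{GNN}}]\label{corner}
Let $s,z$ be two of the coordinates of $\rr^n$ and let $Q=\{s>0,z>0\}$ near the origin. Suppose that $w\in C^2(\bar Q)$ is positive in $Q$, that $w(0)=0$, and that $a^{ij}w_{ij}+b^iw_i+cw=0$. Assume that the coefficients are smooth and uniformly elliptic, and that $a^{sz}=0$ on $\{s=z=0\}$. Then $Dw(0)$ and $D^2w(0)$ do not both vanish.
\end{lemma}

\section{Fillings of capillary hypersurfaces}\label{sec3}

In this section all neighborhoods are relative to $D$, and a ball is the intersection of $D$ with an open coordinate ball.

Let $q\in D$ and let $U$ be a small ball around $q$. Then $x^{-1}(U)$ is a disjoint union of finitely many \emph{sheets} $S_1,\dots,S_m$, one for each point of $x^{-1}(q)$. The map $x$ embeds $S_j$ onto $\{\vp_j=0\}\cap U$, where $\vp_j$ is smooth and $\bar\nabla\vp_j=\nu$ along $S_j$. We call $O_j=\{\vp_j>0\}\cap U$ the \emph{outer side} of $S_j$. A \emph{standard model} at $q$ is a disjoint union
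\begin{equation}\label{model}
\bigsqcup_{j=1}^m(U\setminus O_j)\ \sqcup\ \big(U\times\{1,\dots,l\}\big),\qquad l\ge0,
\end{equation}
together with its projection to $U$ and the inclusions $S_j\to U\setminus O_j$.

\begin{definition}
A \emph{filling} over an open set $W\subset D$ is a space $\Omega$ with a continuous map $X:\Omega\to W$ and an inclusion $x^{-1}(W)\to\Omega$, which is isomorphic to a standard model over some neighborhood of each point of $W$. Isomorphisms are homeomorphisms that commute with the projections and the inclusions.
\end{definition}

A filling is Hausdorff and $X$ is proper. We call $M$ \emph{Alexandrov immersed} if it has a filling over $D$ which is empty over the faces of $D$ that are not walls. In that case $\Omega$ is a compact manifold with corners, $X$ is an immersion, $\p\Omega=M\cup X^{-1}(\p B)$, and $\nu$ points out of $\Omega$.

\begin{theorem}\label{thm-fill}
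Suppose that $M$ satisfies \eqref{P} and that one of the following holds:
\begin{itemize}
\item[(F1)] there is only one wall, and $\lambda'\ge0$;
\item[(F2)] on each wall, either $\theta\le\pi/2$, or $n\ge3$ and $\p M$ satisfies \eqref{P} in that wall.
\end{itemize}
Then $M$ is Alexandrov immersed.
\end{theorem}

We sweep $D$ by the level sets of a linear function $\ell$, taking $\ell=z$ in case (F1) and $\ell=y_1$ in case (F2). Each level set is totally geodesic, or strictly convex with outward normal $\bar\nabla\ell$.

\subsection{The outer sides of the sheets}

\begin{prop}\label{prop-local}
Under the hypotheses of Theorem \ref{thm-fill}, let $q\in x(M)$ and $W=D\cap\{\ell>\ell(q)\}$. The sheets through $q$ have the following properties.
\begin{itemize}
\item[(a)] For all $i,j$, possibly equal, $q$ lies in the closure of $O_i\cap O_j\cap W$.
\item[(b)] For each $j$ and each small ball $U$ around $q$, there is a smaller ball $U'$ around $q$ such that $O_j\cap W\cap U'$ lies in one component of $O_j\cap W\cap U$.
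\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1. Suppose that $q$ is not on a wall, or that $\ell=z$.}

If $d\vp_i,d\vp_j,d\ell$ are independent at $q$, there is a direction on which all three are positive, and (a) follows. Otherwise their common kernel contains an $(n-1)$-dimensional subspace $E$. By \eqref{P}, the second fundamental forms $h_i,h_j$ of the two sheets have positive trace on $E$. Let $e_1,\dots,e_{n-1}$ be an orthonormal basis diagonalizing $h_i|_E$, and consider the vectors $v=\pm e_1\pm\dots\pm e_{n-1}$. All of them satisfy $h_i(v,v)=\operatorname{tr}_Eh_i$, and the average of $h_j(v,v)$ over the signs is $\operatorname{tr}_Eh_j$. So for one of them
\begin{equation}\label{both}
h_i(v,v)>0\quad\text{and}\quad h_j(v,v)>0 .
\end{equation}
For small nonzero times, the geodesic from $q$ with velocity $v$ lies in $O_i\cap O_j\cap\{\ell\ge\ell(q)\}$. Since $O_i\cap O_j$ is open, this proves (a).

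For (b), suppose first that some vector $w$ pointing into $D$ satisfies $d\vp_j(w)>0$ and $d\ell(w)>0$. Fix a small $\delta>0$. If $q'\in O_j\cap W$ is close enough to $q$, then $\vp_j$ increases along the segment from $q'$ to $q+\delta w$. This segment therefore lies in $O_j\cap W\cap U$, which gives (b).

If there is no such $w$, then $\nu=-\bar\nabla\ell/|\bar\nabla\ell|$ at $q$. By transversality, $q$ is not on a wall. The sheet is a graph $\ell-\ell(q)=u(\zeta)$ over the level set, with $u(0)=0$ and $Du(0)=0$, and locally
\[
O_j\cap W=\{(\zeta,\tau):0<\tau<u(\zeta)\}.
\]
On the tangent space of the sheet, $D^2u(0)=\bar\nabla^2\ell+|\bar\nabla\ell|h_j\ge|\bar\nabla\ell|h_j$. So $D^2u(0)$ has positive trace on every hyperplane. Choose $v$ with $D^2u(v,v)>0$. In the hyperplane $\{D^2u(v,\cdot)=0\}$ choose $v'$ with $D^2u(v',v')>0$. For small $\delta$, the function $u$ has a positive lower bound near the arc
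\[
\{\delta(\cos\psi\,v+\sin\psi\,v'):0\le\psi\le\pi\}.
\]
Thus the product of a thin neighborhood of this arc with a short interval $(0,\tau_0)$ is a connected subset of $O_j\cap W\cap U$. Now let $(\zeta,\tau)\in O_j\cap W$ be very close to $q$. Since $u$ is convex in the direction $v$, it is nondecreasing along one of the two segments from $\zeta$ to $\zeta\pm\delta v$. That segment joins $(\zeta,\tau)$ to the connected subset within $O_j\cap W\cap U$. This proves (b).

\emph{Step 2. Suppose that $\ell=y_1$ and that $q$ lies on a wall, say $z=0$.} Then $d\vp_j(\p_z)=\cos\theta$ for all $j$, and $d\ell(\p_z)=0$.

If $\theta<\pi/2$, then for small $\delta>0$ the vector $w=\p_z+\delta\p_{y_1}$ points into $D$, and $d\ell$ and all the $d\vp_j$ are positive on it. This gives (a), and (b) follows as in Step 1.

If $\theta=\pi/2$, Step 1 applies with three adjustments. First, any direction can be made to point into $D$ by adding a multiple of $\p_z$, without changing $d\vp_j$ or $d\ell$ on it. Second, we can choose $E$ to contain $\p_z$. Since \eqref{both} is open and even in $v$, we may then assume $dz(v)>0$. Third, in the last part of Step 1 we take $v$ tangent to $\p M$, which \eqref{P} allows, and choose the sign of $v'$ so that $dz(v')\ge0$. Then the arc and the segments stay in $D$.

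If $\theta>\pi/2$, then by (F2) Step 1 applies to the hypersurface $\p M$ of the wall. So (a) and (b) hold within the wall, and (a) follows. Since $d\vp_j(\p_z)<0$, every point of $O_j\cap W$ near $q$ is joined to the wall by a $z$-segment inside $O_j\cap W$. Hence (b) follows as well.
\end{proof}

\subsection{Extension of fillings}

\begin{prop}\label{prop-ext}
Under the hypotheses of Theorem \ref{thm-fill}, let $\min_D\ell\le t<\max_D\ell$. Every filling $\Omega$ over $W=D\cap\{\ell>t\}$ extends to a filling over $D\cap\{\ell>t-\ep\}$ for some $\ep>0$.
\end{prop}

\begin{proof}
Put $\Pi=D\cap\{\ell=t\}$. This is a compact convex set in the closure of $W$.

\emph{Step 1. Near each $q\in\Pi$, the filling is the restriction to $W$ of a standard model at $q$.}

Let $U$ be a small ball around $q$ and let $V=U\cap W$. For each sheet, attach the set $C_j=\{\vp_j\ge0\}\cap V$ to $X^{-1}(V)$ along $S_j\cap x^{-1}(V)$. By \eqref{model}, the resulting space is a finite covering of $V$. Since $V$ is convex, this covering is $V\times\{1,\dots,L\}$. The sets $C_j$ appear in it as the pairwise disjoint graphs of locally constant functions $c_j:C_j\to\{1,\dots,L\}$.

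By (b), after shrinking $U$ each $c_j$ is constant on $O_j\cap V$. It is then constant on $C_j$, in which $O_j\cap V$ is dense. By (a), these constants are distinct. Removing the graphs over the sets $O_j\cap V$ leaves exactly the restriction of \eqref{model}, with $l=L-m$.

\emph{Step 2. Two facts about isomorphisms.}

(A) Let $U$ be convex and open, and suppose that it meets $W$. If two isomorphisms between fillings over $U$ agree over $U\cap W$, then they are equal. Indeed, the set where they agree is open and closed, and it contains $x^{-1}(U)$. By lifting a segment directed to $U\cap W$, any point can be joined either to a point of $M$ or to a point over $W$.

(B) Given two fillings near $q\in\Pi$, an isomorphism between their restrictions to $W$ extends over a neighborhood of $q$. To see this, take both fillings to be standard over $U$, and let $V=U\cap W$. By (a), $O_j\cap V\ne\emptyset$. Moving along a segment toward a point of this set, we can join every point of $V\setminus O_j$ to $S_j$ within $V\setminus O_j$. Hence the isomorphism is the identity on each $V\setminus O_j$. It therefore permutes the remaining copies of $V$, and the same permutation defines the extension.

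\emph{Step 3. Gluing.}

By Step 1, there are finitely many balls $U_a$ centered on $\Pi$, whose concentric halves $U_a'$ cover $\Pi$, and fillings $\Omega_a$ over $U_a$ which are identified with $\Omega$ over $U_a\cap W$. This gives transition isomorphisms over $U_a\cap U_b\cap W$.

If several balls centered on $\Pi$ have a common point, then its nearest point in $\Pi$ is also a common point. So their intersection meets $W$. By (B) and (A), each transition isomorphism thus extends over an open set containing $U_a\cap U_b\cap(W\cup\Pi)$.

Put $U_a''=U_a'\cap\{\ell>t-\ep\}$. For small $\ep$, these sets cover $D\cap\{t-\ep<\ell\le t\}$, and the transition isomorphisms are defined over $U_a''\cap U_b''$. They satisfy the cocycle condition by (A). Gluing $\Omega$ and the restrictions of $\Omega_a$ to $U_a''$ gives the extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fill}]
Start from the empty filling over $D\cap\{\ell>t_0\}$, where $\max_M\ell<t_0<\max_D\ell$. An increasing union of fillings is a filling. So there is a maximal extension to a set of the form $D\cap\{\ell>t\}$, and by Proposition \ref{prop-ext} this set is $D$.

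The number of points in $X^{-1}(q)$ is locally constant on $D\setminus x(M)$. The faces of $D$ that are not walls form a connected set, which avoids $x(M)$ and meets $\{\ell>t_0\}$. Hence the filling is empty over them.
\end{proof}

\begin{remark}
In a horoball $\{x_{n+1}\ge1\}$, Theorem \ref{thm-fill} cannot be extended to any angle $\theta>\pi/2$ under \eqref{P} alone. Take the part in the horoball of a Euclidean sphere centered below $\{x_{n+1}=0\}$, with the downward normal. It is strictly convex, and every obtuse angle occurs in this way. It is not Alexandrov immersed, because $\nu$ points upward at the highest point of a compact filling.
\end{remark}

\section{Rigidity for immersed $(r+1)$-th capillary hypersurfaces}\label{sec4}

We now carry out the reflection method of \cite{Al,Se,We1} inside the filling. The function $A$ below is the Alexandrov function of Korevaar-Kusner-Solomon \cite{KKS}.

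\begin{prop}\label{prop-refl}
Let $M$ be an admissible, Alexandrov immersed $(r+1)$-th capillary hypersurface. Then $M$ is embedded and rotational about the axis $\{y=0\}$, and $z$ is strictly monotone along its profile curve.
\end{prop}

\begin{proof}
Fix a unit vector $e\in T_o\Sigma$. Let $s$ be the function on $\Sigma$ whose level set $\{s=t\}$ is the totally geodesic hypersurface orthogonal to the geodesic $\exp_o(te)$ at time $t$. Let $\xi$ be the Killing field orthogonal to these level sets with $\xi(s)=1$, and let $R_t$ be the reflection in $\{s=t\}$. We extend these objects to $I\times\Sigma$ independently of $z$, and lift $\xi$ to the filling $\Omega$. It is tangent to the walls.

\emph{Step 1. The critical position.}

If $\bar g(\nu,\xi)>0$ at $p\in M$, the orbit of $-\xi$ from $p$ enters $\Omega\setminus M$. As $\Omega$ is compact, it first returns to $M$ after a finite time $d(p)>0$. At all other points put $d(p)=0$. The function $d$ is lower semicontinuous, so $A=s-d/2$ attains its maximum $t$ at some $p_0\in M$. On $M\cap\{s>t\}$ we then have
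\begin{equation}\label{chord}
\bar g(\nu,\xi)>0,\qquad d\ge2(s-t).
\end{equation}
Following $-\xi$ for time $2(s-t)$ defines a continuous map $\varrho:M\cap\{s\ge t\}\to\Omega$ with $X\circ\varrho=R_t\circ x$. Call $p$ a \emph{contact point} if $s(p)>t$ and $\varrho(p)\in M$.

\emph{Step 2. The set of contact points is open and closed in $M\cap\{s>t\}$.}

It is clearly closed. At a contact point $p$, the reflected hypersurface touches the sheet through $\varrho(p)$ from the inner side. The reflected normal has negative $\xi$-component. The normal $\nu(\varrho(p))$ has nonpositive $\xi$-component, since the orbit arrives from inside. If $p$ is an interior point, the two normals are parallel, and hence equal. If $p\in\p M$, the same reasoning within the wall shows that the two vectors $\bar\nu$ agree. Then the normals agree by \eqref{angle}.

Write both hypersurfaces as graphs. At a wall we take the graph direction tangent to the wall, so that both are graphs over the same half-ball. Their difference $w\ge0$ vanishes together with its gradient at the contact point. Since $\Gamma_{r+1}^+$ is convex, $w$ satisfies a linear uniformly elliptic equation nearby. The strong maximum principle, or the Hopf lemma at a wall, gives $w\equiv0$.

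\emph{Step 3. There is a contact point.}

If $d(p_0)>0$, then $p_0$ is one. Suppose that $d(p_0)=0$. Then $s(p_0)=t$ and $\bar g(\nu,\xi)\le0$ at $p_0$. If this inequality were strict, the orbit of $+\xi$ from $p_0$ would first return to $M$ at a point $p$ with $s(p)>t$ and $d(p)=s(p)-t$. That contradicts \eqref{chord}. Hence $\xi$ is tangent to $M$ at $p_0$.

Choose coordinates centered at $x(p_0)$ in which $R_t$ is $s\mapsto-s$. Write $M$ as a graph $u(s,\cdot)$ with the inner side below it. The function $w=u(-s,\cdot)-u(s,\cdot)$ is odd in $s$ and nonnegative for $s\ge0$. It satisfies $Dw(0)=0$ and a linear elliptic equation, obtained by integrating the linearization along the segment between the two graphs. If $p_0$ is an interior point, the Hopf lemma gives $w\equiv0$.

Suppose that $p_0$ lies on a wall, say $z=0$, and keep $z$ as one of the coordinates. Write $w=s\tilde w$. Then $\tilde w\ge0$ is smooth and $\tilde w(0)=0$, so the derivatives of $\tilde w$ tangent to the wall vanish at $0$. Both graphs satisfy $\bar g(\nu,\p_z)=\cos\theta$ on $z=0$, and the left side has nonzero derivative with respect to $u_z$. Thus on $z=0$ the derivative $w_z$ is a linear combination, with smooth coefficients, of $w$ and its tangential derivatives. Differentiating this relation in $s$ at $0$ gives $\tilde w_z(0)=0$. Therefore $D^2w(0)=0$. By the reflection symmetry, the coefficient $a^{sz}$ is odd in $s$. Lemma \ref{corner} and the strong maximum principle give $w\equiv0$.

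In both cases there are contact points near $p_0$.

\emph{Step 4. Conclusion.}

By Steps 2 and 3, some component $M_0$ of $M\cap\{s>t\}$ consists of contact points. The set $\overline{M_0}\cup\varrho(\overline{M_0})\subset M$ is closed, and it is a neighborhood of $M_0\cup\varrho(M_0)$. At a point of $\overline{M_0}\cap\{s=t\}$, continuity shows that $\nu$ is fixed by $R_t$, so $\xi$ is tangent to $M$. Near that point $\{s=t\}$ cuts $M$ into two halves. One of them lies in $M_0$, and $\varrho$ maps it onto the other. So the set is also open, and it equals $M$.

Thus $x(M)$ is invariant under $R_t$. By the definition of $o$ we get $R_to=o$, that is, $t=0$. As $e$ is arbitrary, $x(M)$ is invariant under $O(n)$. The rotation fields are tangent to $M$, since otherwise $x(M)$ would have interior points. So $M$ is rotational.

By \eqref{chord} with $t=0$, the normal has a positive radial component away from the axis. Hence $z$ is strictly monotone along the profile, which is therefore an embedded arc. Each orbit sphere is covered once. This is automatic for $n\ge3$, and for $n=2$ it follows from the connectedness of $M\cap\{s>0\}=M_0$.
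\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-half} and \ref{thm-umb} and of Corollary \ref{cor}]
In each case $M$ has an elliptic point, by hypothesis or by Lemma \ref{lem-ell}. Replacing $\nu$ by $-\nu$ changes $\theta$ to $\pi-\theta$, which is harmless in the cases where that lemma is used. So $M$ is admissible and satisfies \eqref{P}. Condition (F1) holds in Theorem \ref{thm-half} and in Theorem \ref{thm-umb}(i), and (F2) holds in the other cases.

By Theorem \ref{thm-fill} and Proposition \ref{prop-refl}, $M$ is embedded and rotational. Since $z$ is monotone along the profile and there is only one wall, one end of the profile lies on the axis.

Let $\rho$ be the intrinsic radius of the orbit spheres. Let $\kappa_1$ be the principal curvature along them, and let $\kappa_2$ be the principal curvature along the profile. The Codazzi equation and the definition of $H_{r+1}$ give
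\[
\rho\,\kappa_1'=(\kappa_2-\kappa_1)\rho',\qquad nH_{r+1}=(n-r-1)\kappa_1^{r+1}+(r+1)\kappa_1^r\kappa_2 .
\]
It follows that $\rho^n(\kappa_1^{r+1}-H_{r+1})$ is constant. It vanishes on the axis, so $\kappa_1^{r+1}\equiv H_{r+1}>0$. The second identity then gives $\kappa_2=\kappa_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-slab}]
By Lemma \ref{lem-P}, both \eqref{P} and (F2) hold. Apply Theorem \ref{thm-fill} and Proposition \ref{prop-refl}.
\end{proof}

\section{Non-rotational capillary hypersurfaces in a slab}\label{sec5}

Let $n=2m\ge4$ and let $\Gamma=\mathbb S^{n-1}\subset\rr^m\times\rr^m$. Let $G$ be the group generated by $O(m)\times O(m)$ and the exchange of the two factors. All functions in this section are $G$-invariant. For an immersion $\gamma_a:\Gamma\to\rr^n$ we write $N_a$ for the unit normal, $S_a$ for the shape operator, $\mathcal H_a=\operatorname{tr}S_a$ for the mean curvature, and $J_a=\Delta+|S_a|^2$ for the Jacobi operator.

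Our examples are modeled on a CMC sphere of the type found by Hsiang-Teng-Yu \cite{HTY}. We do not know whether it is nondegenerate, and we use the following substitute, proved in Appendix \ref{app}.

\begin{prop}\label{prop-family}
There are a smooth family of $G$-equivariant immersions $\gamma_a:\Gamma\to\rr^n$, $a\in[a_-,a_+]$, none of them totally umbilical, a smooth function $\chi$ on $\Gamma$, a point $p_0\in\Gamma$, and a smooth function $\omega(a)$ with $\omega(a_-)\omega(a_+)<0$, such that for every $a$:
\begin{itemize}
\item[(i)] $\mathcal H_a=1+\omega(a)\chi>0$;
\item[(ii)] the map $(v,\eta)\mapsto J_av+\eta\chi$ is an isomorphism from $\{v\in C^{2,1/4}(\Gamma):v(p_0)=0\}\times\rr$ onto $C^{0,1/4}(\Gamma)$.
\end{itemize}
\end{prop}

\begin{remark}\label{r0}
For a zero $a$ of $\omega$, the half of $\gamma_a$ on which the first coordinate is nonnegative is a non-spherical free boundary CMC hypersurface in a half-space. So Theorem \ref{thm-half} fails for $r=0$.
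\end{remark}

\subsection{The equation in a thin slab}

Consider a hypersurface of $\rr^n\times\rr$ whose section at height $z$ has unit normal $\mathbf n$, second fundamental form $\hat h$ and mean curvature $\hat H=\operatorname{tr}\hat h$. Suppose that the sections move with normal velocity $V$ as $z$ increases. Write $\dot V$ for the derivative of $V$ along the normal motion and $\hat\nabla$ for the gradient on the section.

The unit normal of the hypersurface is $\nu=(\mathbf n,-V)/\sqrt{1+V^2}$. Complete an orthonormal frame $e_i$ of the section by $e_0=(V\mathbf n,1)/\sqrt{1+V^2}$. Using $\dot{\mathbf n}=-\hat\nabla V$, we find
\[
h_{ij}=\frac{\hat h_{ij}}{(1+V^2)^{1/2}},\qquad h_{0i}=-\frac{\hat\nabla_iV}{1+V^2},\qquad h_{00}=-\frac{\dot V}{(1+V^2)^{3/2}} .
\]
Therefore
\begin{equation}\label{sigma2}
\sigma_2(h)=\frac{\sigma_2(\hat h)}{1+V^2}-\frac{\hat H\dot V+|\hat\nabla V|^2}{(1+V^2)^2}.
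\end{equation}

In the slab $\{|z|\le\ep\}$, the angle conditions say that $V=-\cot\theta_0$ on the lower wall and $V=\cot\theta_1$ on the upper wall. The hypothesis $\theta_0+\theta_1>\pi$ means that $-\cot\theta_0>\cot\theta_1$. So there are a constant $c>0$ and a function $V_0(\tau)$ on $[-1,1]$ with
\begin{equation}\label{V0}
\beta V_0'=-c,\quad \beta:=(1+V_0^2)^{-2},\qquad V_0(-1)=-\cot\theta_0,\quad V_0(1)=\cot\theta_1 .
\end{equation}
Let $f_0$ be a primitive of $V_0$. We look for an immersion
\begin{equation}\label{ansatz}
(p,\tau)\mapsto\big(\gamma_a(p)+u(p,\tau)N_a(p),\ \ep\tau\big),\qquad u=v(p)+\ep f_0(\tau)+\ep f(p,\tau),
\end{equation}
with $v(p_0)=0$ and $\bar f=0$. Here a bar denotes the average over $\tau\in[-1,1]$. We first solve the modified equation
\begin{equation}\label{modified}
\ep\,\sigma_2(h)=c\big(1+(\omega(a)+\eta)\chi\big),
\end{equation}
in which $\eta\in\rr$ is an additional unknown.

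Fix a finite atlas of $\Gamma$. Let $|\cdot|_k$ be the usual $C^{k,1/4}(\Gamma)$ norm, and let $\|\cdot\|_k$ be the $C^{k,1/4}$ norm computed in the stretched coordinates $(p/\sqrt\ep,\tau)$. Below, $C$ denotes constants independent of $a$ and of small $\ep$. For functions of $p$ alone,
\begin{equation}\label{loss}
\|v\|_k\le C|v|_k,\qquad |v|_0\le C\ep^{-1/8}\|v\|_0 .
\end{equation}
For $w=(v,f,\eta)$ put $\|w\|=|v|_2+\|f\|_2+|\eta|$.

For the immersion \eqref{ansatz} we have
\[
V=\vartheta\,(V_0+f_\tau),\qquad \vartheta=\langle N_a,\mathbf n\rangle=\big(1+|(I+uS_a)^{-1}\nabla u|^2\big)^{-1/2}.
\]
Moreover $\ep\dot V=V_\tau-\ep Y(V)$, where $Y$ is the component of $(V_0+f_\tau)N_a$ tangent to the section. Consider the variables
\[
j=\big(u,\ \nabla u,\ \nabla^2u,\ f_\tau,\ f_{\tau\tau},\ \sqrt\ep\,\nabla f_\tau\big),\qquad \|j\|_0\le C(\ep+\|w\|).
\]
For small $j$, the quantities $\hat h$, $V$, $Y$ and $\sqrt\ep\,\hat\nabla V$ are smooth functions of $(\sqrt\ep,a,p,\tau,j)$. Each of $\vartheta_\tau$ and $\ep Y(V)$ is $\sqrt\ep$ times such a function. By \eqref{sigma2}, $\ep\sigma_2(h)$ is such a function too. When its first argument is set to zero, it becomes
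\[
-\frac{\hat H\,\vartheta\,(V_0'+f_{\tau\tau})+\vartheta^2|\sqrt\ep\,\hat\nabla f_\tau|^2}{\big(1+\vartheta^2(V_0+f_\tau)^2\big)^2}.
\]
We have $\hat H=\mathcal H_a-J_au+O(|j|^2)$ and $\vartheta=1+O(|j|^2)$. By \eqref{V0}, the last expression therefore equals
\[
c\mathcal H_a-cJ_au-\mathcal H_a(\beta f_\tau)_\tau+O(|j|^2).
\]

In view of Proposition \ref{prop-family}(i), equation \eqref{modified} and the angle conditions take the form
\begin{equation}\label{system}
cJ_a(v+\ep f)+\mathcal H_a(\beta f_\tau)_\tau+c\eta\chi=\mathcal R(w),\qquad f_\tau(\cdot,\pm1)=\mathcal B_\pm(w),
\end{equation}
where $\mathcal B_\pm=V_0(\vartheta^{-1}-1)|_{\tau=\pm1}$. The function $\vartheta^{-1}-1$ vanishes to second order in $\nabla u$, and $\|\nabla u\|_1\le C\|w\|$. So for small $w,\tilde w$ we have $\|\mathcal R(0)\|_0\le C\sqrt\ep$, $\mathcal B_\pm(0)=0$, and
\begin{equation}\label{lip}
\|\mathcal R(w)-\mathcal R(\tilde w)\|_0+\|\mathcal B_\pm(w)-\mathcal B_\pm(\tilde w)\|_1\le C\big(\sqrt\ep+\|w\|+\|\tilde w\|\big)\|w-\tilde w\| .
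\end{equation}

\subsection{Construction of the examples}

\begin{lemma}\label{lem-lin}
For small $\ep$, the linear problem
\[
cJ_a(v+\ep f)+\mathcal H_a(\beta f_\tau)_\tau+c\eta\chi=F,\qquad f_\tau(\cdot,\pm1)=b_\pm,
\]
has a solution $w$ with $v(p_0)=0$ and $\bar f=0$, which depends linearly on the data and continuously on $a$. It satisfies
\[
\|w\|\le C\ep^{-1/8}\big(\|F\|_0+\|b_+\|_1+\|b_-\|_1\big).
\]
\end{lemma}

\begin{proof}
Put $F_1=\bar F-\frac12\mathcal H_a\big(\beta(1)b_+-\beta(-1)b_-\big)$. Solve $cJ_av+c\eta\chi=F_1$ by Proposition \ref{prop-family}(ii). By \eqref{loss}, $v$ and $\eta$ obey the stated bound. Next consider
\begin{equation}\label{feq}
c\ep J_af+\mathcal H_a(\beta f_\tau)_\tau-\mathcal H_a\bar f=F-F_1,\qquad f_\tau(\cdot,\pm1)=b_\pm .
\end{equation}
Averaging in $\tau$ gives $(c\ep J_a-\mathcal H_a)\bar f=0$. For small $\ep$, the maximum principle then gives $\bar f=0$ for every solution. Problem \eqref{feq} is a compact perturbation of a Neumann problem, so it is Fredholm of index zero. It thus suffices to prove the a priori estimate
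\[
\|f\|_2\le C\big(\|F\|_0+\|b_+\|_1+\|b_-\|_1\big).
\]

In the stretched coordinates the equation is uniformly elliptic, with uniformly smooth coefficients. By the Schauder estimates, we only need to bound $\sup|f|$. If the bound fails, there are solutions with $\ep\to0$, with $\sup|f|=1$, and with data tending to zero. Center the stretched coordinates at maximum points of $|f|$ and pass to a limit. After a linear change of coordinates, we obtain a bounded solution $f\not\equiv0$ on $\rr^{n-1}\times[-1,1]$ of
\[
\Delta f+(\beta f_\tau)_\tau=0,\qquad f_\tau(\cdot,\pm1)=0,\qquad\bar f=0 .
\]
Expand $f$ in the Neumann eigenfunctions of $-\p_\tau\beta\p_\tau$. The coefficient of the constant eigenfunction is zero. Every other coefficient is a bounded solution of $\Delta f_k=\lambda_kf_k$ on $\rr^{n-1}$ with $\lambda_k>0$, so it vanishes as well. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ex}]
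Lemma \ref{lem-lin} turns \eqref{system} into a fixed point problem. Consider the ball $\|w\|\le K\ep^{3/8}$. By \eqref{lip}, the fixed point map has Lipschitz constant at most $C(1+K)\ep^{1/4}$ there, and it sends $0$ to a point of norm at most $C\ep^{3/8}$. For large $K$ and small $\ep$ it is a contraction of this ball, uniformly in $a$. The fixed point $w(a)=(v(a),f(a),\eta(a))$ depends continuously on $a$.

Since $|\eta(a)|\le K\ep^{3/8}$ and $\omega(a_-)\omega(a_+)<0$, for small $\ep$ there is an $a$ with $\omega(a)+\eta(a)=0$. For this $a$, the immersion \eqref{ansatz} has constant scalar curvature $2\sigma_2(h)=2c/\ep$ and the prescribed contact angles.

We have $\ep h_{00}=c(1+V_0^2)^{1/2}+o(1)$, while $\hat h$ stays bounded. Hence $\sigma_1(h)>0$, and the immersion is admissible. The equation is therefore elliptic with an oblique boundary condition, and the $C^{2,1/4}$ solution is smooth up to the boundary. Its sections are $C^2$-close to $\gamma_a$, so they are not round. A dilation takes $\{|z|\le\ep\}$ to a slab of any given width.
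\end{proof}

By Proposition \ref{prop-refl}, these hypersurfaces are not Alexandrov immersed, although they satisfy \eqref{P}.

\appendix
\section{Proof of Proposition \ref{prop-family}}\label{app}

In this appendix $x,y\ge0$ denote the norms of the two components of a point of $\rr^m\times\rr^m$. Consider a curve with $x'=\cos\alpha$, $y'=\sin\alpha$ and normal $(\sin\alpha,-\cos\alpha)$. It generates a hypersurface with principal curvatures
\[
k_0=\alpha',\qquad k_1=\frac{\sin\alpha}x,\qquad k_2=-\frac{\cos\alpha}y,
\]
where $k_1$ and $k_2$ have multiplicity $m-1$. We study the equation
\begin{equation}\label{ode}
k_0+(m-1)(k_1+k_2)=1,\qquad (x,y,\alpha)(0)=(a,0,\pi/2).
\end{equation}
Near the initial point, with $\zeta=\cos\alpha$ regarded as a function of $y$, it reads
\[
\zeta(y)=y\int_0^1t^{m-1}\Big(\frac{(m-1)\sqrt{1-\zeta^2}}{x}-1\Big)(ty)\,dt,\qquad x(y)=a+\int_0^y\frac{\zeta}{\sqrt{1-\zeta^2}} .
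\]
This system is solved by contraction in a space of holomorphic functions of $(y,a)$. So the solution is analytic in $a$, with $x$ even and $\zeta$ odd in $y$.

Initially $k_1=1/a$ and $k_0=k_2=c_a:=\frac1m\big(1-\frac{m-1}a\big)$. The value $a=2m-1$ gives the round sphere. We take $a>2m-1$, so that $\delta:=1/(ac_a)<1$. Direct differentiation gives
\begin{gather}
k_1'=(k_0-k_1)\frac{\cos\alpha}x,\qquad k_2'=(k_0-k_2)\frac{\sin\alpha}y,\qquad \big(y^m(k_0-k_2)\big)'=-(m-1)y^mk_1',\label{cod}\\
\big(y^m(\tfrac1m-k_2)\big)'=(m-1)\frac{y^{m-1}\sin^2\alpha}{x}\ge0 .\label{flux}
\end{gather}

\emph{Step 1. The angle $\alpha$ increases to $\pi$.}

As long as $\alpha\in(\pi/2,\pi)$ and $k_0>k_1$, the identities \eqref{cod} show in turn that $k_1$ decreases, that $k_0\ge k_2$, and that $k_2$ does not decrease. Thus
\[
k_0\ge c_a>1/a\ge k_1,
\]
and the inequality $k_0>k_1$ persists. In terms of the variable $\alpha$,
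\[
\frac{d\log k_1}{d\alpha}=\Big(1-\frac{k_1}{k_0}\Big)\cot\alpha,\qquad \frac{d\log x}{d\alpha}=\frac{k_1}{k_0}\cot\alpha .
\]
The first identity gives $k_1\le a^{-1}(\sin\alpha)^{1-\delta}$. The second then gives $|d\log x/d\alpha|\le(\sin\alpha)^{-\delta}$, which is integrable. Hence $\alpha$ reaches $\pi$ at a point $(x_\pi,y_\pi)$ with $x_\pi,y_\pi>0$.

On this arc $x$ decreases and $y$ increases. As $a\downarrow2m-1$, the curve converges to the round quarter circle on compact subarcs. So $x_\pi\to0$ and $\liminf y_\pi\ge2m-1$.

\emph{Step 2. The angle $\alpha$ increases to $7\pi/4$.}

By \eqref{flux}, $k_2<1/m$. Moreover $y^m/m+y^{m-1}\cos\alpha$ is positive and nondecreasing, so $y$ stays away from zero. For $\alpha\in[\pi,7\pi/4]$ we have $k_1\le0$, and therefore $k_0\ge\frac1m+(m-1)|k_1|$. This gives
\[
\Big|\frac{d\log x}{d\alpha}\Big|\le|\cot\alpha|,\qquad\Big|\frac{dy}{d\alpha}\Big|\le x .
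\]
So $x$ also stays away from zero, and $\alpha$ reaches $7\pi/4$. Let $g(a)$ be the value of $x-y$ at that point. The function $g$ is analytic on $(2m-1,\infty)$.

\emph{Step 3. The function $g$ changes sign.}

The coordinate $x$ decreases for $\alpha\in[\pi,3\pi/2]$, and $|\cot\alpha|\le1$ on $[3\pi/2,7\pi/4]$. So $x\le e^{\pi/4}x_\pi$ on the arc of Step 2, and $g(a)\le Cx_\pi-y_\pi$. This is negative for $a$ near $2m-1$.

On the other hand, $k_0\ge c_a$ on the whole curve. Its length therefore stays bounded as $a\to\infty$, and $g(a)>0$ for large $a$. By analyticity, $g$ has an isolated zero $a_0$ at which it changes sign.

For $a=a_0$, the curve ends orthogonally on the diagonal $x=y$. Together with its mirror image, it generates a $G$-equivariant CMC immersion $\gamma_{a_0}$ of $\Gamma$, on which we use $(\alpha-\pi/2)/5\in[0,\pi/2]$ as the polar angle. This immersion is not totally umbilical, since $c_{a_0}\ne1/a_0$.

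\emph{Step 4. The family.}

Let $[0,L]$ be the arclength interval of the curve up to the diagonal, and let $p_0$ be a point of the initial orbit. A $G$-invariant function on $\Gamma$ is a function on $[0,L]$ with $v'(0)=v'(L)=0$. On such functions
\[
Jv=\varpi^{-1}(\varpi v')'+|S|^2v,\qquad\varpi=(xy)^{m-1}.
\]
Let $\psi$ solve $J\psi=0$ on $(0,L]$ with $\psi(L)=1$ and $\psi'(L)=0$. Choose a smooth function $\chi=\chi(\alpha)\ge0$, not identically zero, with compact support in the part of $(0,L)$ where $\psi>0$. Let $v_\chi$ be the solution of $-Jv=\chi$ that vanishes near $0$. Green's formula gives
\begin{equation}\label{green}
\varpi(L)v_\chi'(L)=-\int_0^L\varpi\chi\psi\ne0 .
\end{equation}

Replace the right side of \eqref{ode} by $1+\omega\chi(\alpha)$, and let $g(a,\omega)$ be the value of $x-y$ at $\alpha=7\pi/4$. At $(a_0,0)$, differentiation in $\omega$ produces a variation of the curve with normal component $v_\chi$. To keep $\alpha$ fixed, its tangential component must be $v_\chi'/k_0$. Hence
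\[
\p_\omega g(a_0,0)=\sqrt2\,v_\chi'(L)/k_0(L)\ne0 .
\]
The equation $g(a,\omega)=0$ therefore defines a smooth function $\omega(a)$ near $a_0$. It changes sign at $a_0$, because $g(a,0)$ does. Reflecting these curves in the diagonal gives the family $\gamma_a$, and (i) holds on a short interval $[a_-,a_+]$ around $a_0$.

The map in (ii) is Fredholm of index zero, so after shortening the interval it suffices to prove injectivity at $a_0$. Suppose that $Jv+\eta\chi=0$ and $v(p_0)=0$. Near $0$ we have $v'=-\varpi^{-1}\int_0\varpi|S|^2v$, which forces $v$ to vanish there. Thus $v=\eta v_\chi$. Since $v'(L)=0$, \eqref{green} gives $\eta=0$ and $v=0$. \qed

\end{document}
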